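\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb{B}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kf}{\tilde f}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\tL}{\widetilde\Lambda}

\begin{document}

\title[Adapted strings and KLR algebras of finite type]{Adapted strings and irreducible modules over Khovanov-Lauda-Rouquier algebras of finite type}
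\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benkart, Kang, Oh and Park realized the irreducible modules over Khovanov-Lauda-Rouquier algebras of finite classical type as heads of modules induced from finitely many blocks, by cutting adapted strings into pieces. We extend their construction, with its cyclotomic version and its compatibility with crystals, to all finite types and all fields, and we determine its exact range. Outside types $\mathsf E_8$ and $\mathsf F_4$, one reduced word of the longest Weyl group element serves for all modules. In these two types we use eight and two words respectively, and we prove that no single reduced word can serve, whatever finite family of blocks is allowed.
\end{abstract}

\section*{Introduction}

The {\it Khovanov-Lauda-Rouquier algebra} $R$ of a Cartan datum categorifies half of the quantum group \cite{KL,R}, and its cyclotomic quotient $R^\lambda$ categorifies the highest weight module $V(\lambda)$ \cite{KK}. By a theorem of Lauda and Vazirani \cite{LV}, the irreducible graded modules over these algebras form crystals $\B(\infty)$ and $\B(\lambda)$ isomorphic to $B(\infty)$ and $B(\lambda)$.

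In finite type, $B(\infty)$ has two standard systems of coordinates for each reduced word of the longest element $w_0$. The first consists of Lusztig data. These govern the construction of irreducible modules from cuspidal modules, which is due to Kleshchev and Ram \cite{KR} and Hill, Melvin and Mondragon \cite{HMM}, and was extended to every reduced word by Kato \cite{Kato} and McNamara \cite{McN}; see also \cite{TW}. The second consists of the {\it adapted strings} \cite{Lit}, which record the action of the Kashiwara operators directly. Following work of Kang and Park in type $\mathsf A$ \cite{KP}, Benkart, Kang, Oh and Park \cite{BKOP} gave a construction governed by adapted strings in the classical types over $\mathbb C$. They fix one reduced word and finitely many irreducible modules, which we call {\it blocks}. Each irreducible module is then the head of a product of blocks whose strings add up to its own string.

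In this paper we settle the question of when such a construction exists. The base field is arbitrary.

\begin{thmA}
In every finite type, an explicit piecewise-linear rule attaches to the adapted string of $v\in B(\infty)$, or of $v\in B(\lambda)$, an outer tensor product $\Delta(v)$ of blocks from a fixed finite list. The head of $\ind\Delta(v)$ is irreducible, and $v\mapsto\hd\ind\Delta(v)$ gives crystal isomorphisms $B(\infty)\to\B(\infty)$ and $B(\lambda)\to\B(\lambda)$. The strings of the blocks add up to the string of $v$ for a reduced word which can be chosen independently of $v$, except that it is one of eight words in type $\mathsf E_8$ and one of two in type $\mathsf F_4$.
\end{thmA}

In the classical types this recovers the main theorem of \cite{BKOP}, with a short uniform proof. One would like to use a single word in all types, as one can for Lusztig data. This is impossible.

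\begin{thmB}
In types $\mathsf E_8$ and $\mathsf F_4$, for every reduced word of $w_0$ and every finite family of irreducible modules, some irreducible module is not the head of any product of members of the family whose strings add up to its own.
\end{thmB}

The blocks in Theorem A are indexed by minuscule and quasi-minuscule crystals, and their products resemble the standard monomials of Lakshmibai and Seshadri. Heads of products attached to tensor products of crystals were studied by Kim and Park \cite{KiP}, who identify the head, assuming that it is irreducible, in symmetric type and characteristic zero. The categorified tensor products of Losev and Webster \cite{LW} give a general approach to such heads. We use neither work. What is new in Theorem A is the rule in terms of strings, together with their additivity.

The two exceptions are the types for which Littelmann \cite{Lit} has no ``nice'' decomposition of $w_0$. Theorem B, however, concerns all reduced words. We prove that each of their string cones has an extremal ray along which the modules are {\it imaginary}, in that their convolution powers are not all irreducible. Imaginary vectors were discovered by Leclerc \cite{Le}; see \cite{LP} for recent work. In the remaining types we do not classify the words for which the construction exists.

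Section 1 collects facts on KLR algebras and adapted strings. Section 2 studies strings along minuscule and quasi-minuscule orbits. Section 3 gives the construction and the precise forms of Theorems A and B, which are proved in Sections 4 and 5.

\section{Crystals and Khovanov-Lauda-Rouquier Algebras}

\subsection{Irreducible modules}\

Fix an indecomposable Cartan datum of finite type, with index set $I$ of size $n$, Cartan matrix $a_{ij}=\langle h_i,\alpha_j\rangle$, fundamental weights $\varpi_i$, Weyl group $W=\langle s_i\rangle$ and invariant form $(\,,)$. In simply-laced types all roots count as short.

Let $R=\bigoplus_\beta R(\beta)$ be the KLR algebra over a field $\mathbf k$. Its irreducible modules are absolutely irreducible \cite{KL}, so results stated over algebraically closed fields apply. Modules are graded and finite-dimensional, and $\simeq$ means isomorphism up to a grading shift. We write $M\circ N=\ind(M\boxtimes N)$, and $\wt M=-\beta$ for an $R(\beta)$-module $M$. A {\it word} of $M$ is a sequence $\mathbf j$ with $e(\mathbf j)M\ne0$. Up to shifts, duality fixes the irreducible modules and reverses convolution products.

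As in \cite{BKOP}, the functor $e_i$ removes the first letter $i$ of a word. Let $e_i^{(a)}$ be its divided powers. For $M\neq0$ put
$$\ep_i(M)=\max\{a\mid e_i^aM\ne0\},\qquad e_i^{\max}M=e_i^{(\ep_i(M))}M.$$
The module $L(i^a)=L(i)^{\circ a}$ is irreducible, and $\kf_i^aL=\hd(L(i^a)\circ L)$ for irreducible $L$. A star denotes the same operations at the other end of the word.

Let $v\mapsto L(v)$ be the crystal isomorphism $B(\infty)\to\B(\infty)$ of \cite{LV}. The irreducible $R^\lambda$-modules are the $L(v)$ with $v$ in the image of the canonical embedding of $B(\lambda)$. We also need the mirror image of this statement. The irreducible modules with $\ep_j\le\langle h_j,\lambda\rangle$ for all $j$ are indexed by $B(\lambda)$. We denote them by $\Delta(b)$, $b\in B(\lambda)$, so that
$$\ep_j^*(\Delta(b))=\ep_j(b),\qquad \Delta(\kf_jb)\simeq\hd(\Delta(b)\circ L(j))\quad\text{if }\kf_jb\ne0.$$
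We identify $\nu\in W\lambda$ with the element of $B(\lambda)$ of that weight. We use the following facts.

\begin{itemize}
\item[(K1)] If $L$ is irreducible, then $e_j^{\max}L\simeq\tilde e_j^{\,\ep_j(L)}L$. For nonzero $M,N$ we have $\ep_j(M\circ N)=\ep_j(M)+\ep_j(N)$ and $e_j^{\max}(M\circ N)\simeq e_j^{\max}M\circ e_j^{\max}N$ \cite{KL,Kl}.
\item[(K2)] For irreducible $L$, the integer $\delta_j(L)=\ep_j(L)+\ep_j^*(L)+\langle h_j,\wt L\rangle$ is nonnegative. If it is zero, then $L(j)\circ L\simeq L\circ L(j)$ is irreducible. If $a\le\delta_j(L)$, then $\ep_j((\kf_j^*)^aL)=\ep_j(L)$ \cite[\S6]{LV}.
\item[(K3)] If a word of $\Delta(b)$ has an initial segment with root sum $\beta$, then $\lambda-\beta$ is a weight of $V(\lambda)$. For $\nu\in W\lambda$, the multiplicity of $(j_1,\dots,j_r)$ in $\Delta(\nu)$ is the coefficient of the extremal vector $v_\nu$ in $f_{j_r}\cdots f_{j_1}v_\lambda$ \cite{KK}.
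\end{itemize}

Three consequences will be used. First, $\delta_j(\Delta(b))\le\varphi_j(b)$, so
\begin{equation}\label{eq:commute}
L(j)\circ\Delta(b)\simeq\Delta(b)\circ L(j)\ \text{ is irreducible if }\varphi_j(b)=0.
\end{equation}
Second, an initial segment with $\lambda-\beta=\nu\in W\lambda$ is followed by at most $\max\{0,\langle h_j,\nu\rangle\}$ consecutive letters $j$. Third, write $\mu\preceq\nu$ if $\mu$ is obtained from $\lambda$ by applying a subword of a shortest sequence of simple reflections taking $\lambda$ to $\nu$. Then $v_\nu\in U^-v_\mu$, so some word of $\Delta(\nu)$ has an initial segment with root sum $\lambda-\mu$.

\subsection{Adapted strings}\

The {\it adapted string} of $M\neq0$ for a sequence $\bi=(i_1,i_2,\dots)$ is $\ba_\bi(M)=(a_1,a_2,\dots)$, where
$$a_r=\ep_{i_r}(e_{i_{r-1}}^{\max}\cdots e_{i_1}^{\max}M).$$
It is the lexicographically largest $\ba$ such that a word of $M$ begins with $\bi^\ba=i_1^{a_1}i_2^{a_2}\cdots$. We say that $\bi$ {\it exhausts} $M$ if $\bi^\ba$ is a whole word. An irreducible module exhausted by $\bi$ is determined by its string. A reduced word of $w_0$ exhausts every irreducible module. We put $\ba_\bi(v)=\ba_\bi(L(v))$.

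Part (1) of the next lemma is Kleshchev's observation on extremal words \cite{Kl}.

\begin{lemma}\label{lem:head}
Let $L_1,\dots,L_m$ be irreducible modules exhausted by $\bi$. Put $\Pi=L_1\circ\cdots\circ L_m$ and $\ba=\sum_h\ba_\bi(L_h)$.
\begin{enumerate}
\item Exactly one composition factor $L$ of $\Pi$, counted with multiplicity, has string $\ba$. The others have lexicographically smaller strings.
\item If $\Pi$ is a quotient of $L(i_1^{a_1})\circ L(i_2^{a_2})\circ\cdots$, then $\hd\Pi\simeq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (K1), $\Pi$ has string $\ba$, and the exact functor $\cdots e_{i_2}^{(a_2)}e_{i_1}^{(a_1)}$ sends it to a one-dimensional space. This gives (1). In (2), every irreducible quotient of $\Pi$ has the word $\bi^\ba$, so it is $L$, and $L$ occurs only once.
\end{proof}

\section{Adapted Strings along Minuscule and Quasi-minuscule Orbits}

Consider a chain $\emptyset=I_{(0)}\subset I_{(1)}\subset\cdots\subset I_{(n)}=I$ with $|I_{(k)}|=k$. We call it {\it small} if, for each $k$, the fundamental weight $\varpi$ of the root system on $I_{(k)}$ attached to the new node is minuscule or is the highest short root of its component.

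Every finite type has a small chain. We call the following ones {\it standard}: the chains of \cite{BKOP} in the classical types, continued by $\mathsf D_5\subset\mathsf E_6\subset\mathsf E_7\subset\mathsf E_8$ and $\mathsf B_3\subset\mathsf F_4$, and the chain starting at the long simple root in $\mathsf G_2$.

Fix a small chain and an index $k$. In this section all letters lie in $I_{(k)}$. Consider the graph on the orbit of $\varpi$ with an edge $\nu\xrightarrow{j}s_j\nu$ whenever $c=\langle h_j,\nu\rangle>0$. We call $c$ the {\it amount} of the edge. It equals $1$, except on the {\it middle edges} $\alpha_t\to-\alpha_t$ of a non-minuscule orbit, where it equals $2$.

A {\it full path} goes from $\varpi$ to the lowest weight. If $\varpi$ is not minuscule, a full path contains exactly one middle edge, which is neither its first nor its last edge. If $\bs_k$ is the sequence of letters of a full path for each $k$, then $\bs_1*\cdots*\bs_n$ is a reduced word of $w_0$.

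Let $u\in B(\infty)$ satisfy $\ep_j(u)=0$ for $j\in I_{(k-1)}$. The operators $e_j^{\max}$ on $B(\infty)$ satisfy the braid relations, since both sides of such a relation give the highest element of a component for the rank two subalgebra. Applying them to $u$ along a path from $\varpi$ to $\nu$ therefore gives an element $u_\nu$ depending only on $\nu$. Moreover,
\begin{equation}\label{eq:zero}
\ep_j(u_\nu)=0\quad\text{if }\langle h_j,\nu\rangle\le0.
\end{equation}
Indeed, if the pairing is negative, a path to $\nu$ can end with $j$. If it is zero and $w$ is minimal with $w\varpi=\nu$, then $s_jw=ws_{j'}$ for some $j'\in I_{(k-1)}$, and $e_{j'}^{\max}u=u$.

The {\it label} of the edge $\nu\xrightarrow{j}s_j\nu$ is $\ep_j(u_\nu)/\langle h_j,\nu\rangle$. Thus the string of $u$ along a full path consists of the labels multiplied by the amounts.

We recall two rank two results from \cite[\S2]{Lit}. Suppose that $a_{ij}\ne0$ and $i\neq j$. Let $c_2,\dots,c_m$ be the successive amounts along the orbit of $\varpi_j$ in rank two. Then every string for the longest word $(i,j,i,\dots)$ satisfies $a_2/c_2\ge\cdots\ge a_m/c_m$. In type $\mathsf A_2$, the strings for the two reduced words are related by
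\begin{equation}\label{eq:braid}
(y,z,y')\longmapsto(\max\{y',z-y\},\ y+y',\ \min\{y,z-y'\}).
\end{equation}

\begin{lemma}\label{lem:local}
Let $\nu\xrightarrow{i}\nu'\xrightarrow{j}\nu''$ be edges with labels $x,x'$.
\begin{enumerate}
\item If $a_{ij}=0$, then $\nu\xrightarrow{j}s_j\nu\xrightarrow{i}\nu''$ are edges with labels $x',x$.
\item If $a_{ij}\ne0$, then $x\ge x'$, unless $\alpha_i,\alpha_j$ are both short and one of the two edges is a middle edge.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. For (2), let $\nu^+$ be the $\{i,j\}$-dominant element of $\langle s_i,s_j\rangle\nu$. If one of $\langle h_i,\nu^+\rangle$ and $\langle h_j,\nu^+\rangle$ vanishes, apply \eqref{eq:zero} and the rank two inequalities to $u_{\nu^+}$.

Otherwise, the highest coroot of the rank two subsystem takes a value at least equal to its height on $\nu^+$. A coroot takes values at most $2$ on our orbit, and takes the value $2$ only on the corresponding root. So the subsystem has type $\mathsf A_2$ and $\nu^+=\alpha_i+\alpha_j$. Its orbit is a hexagon of short roots, in which each pair of consecutive edges includes a middle edge.
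\end{proof}

The proof shows that any two full paths are connected by commutations and by moves $(i,t,i)\leftrightarrow(t,i,t)$ across these hexagons. Hence all labels are computed from the string along one full path by permutations and by \eqref{eq:braid}. It also shows that the full paths form a single commutation class if $\varpi$ is minuscule, and one class for each middle edge otherwise.

\begin{definition}
A full path is {\it sorted} for $u$ if it is built backwards from the lowest weight by choosing, at each vertex, an incoming edge of smallest label.
\end{definition}

Let $\varpi=\nu_0\xrightarrow{j_1}\nu_1\xrightarrow{j_2}\cdots\xrightarrow{j_l}\nu_l$ be sorted, with labels $x_r$ and amounts $c_r$. If it has a middle edge, let $o$ be its position and put
$$t=j_o,\qquad y=x_{o-1},\qquad z=2x_o,\qquad g=\min\{y,\lfloor z/2\rfloor\}.$$
Put $\bar x_o=g$, and $\bar x_r=x_r$ at all other positions. For $h\ge1$ let $r(h)$ be the number of $r$ with $\bar x_r\ge h$.

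\begin{lemma}\label{lem:sorted}
The sequence of integers $\bar x_1,\dots,\bar x_l$ is weakly decreasing. If there is a middle edge and $g<h\le z-g$, then $r(h)<o$, and $t$ does not occur among $j_{r(h)+1},\dots,j_{o-1}$. Moreover, one of the following holds:
\begin{enumerate}
\item[(a)] $\langle h_t,\nu_{r(h)}\rangle=1$;
\item[(b)] $\nu_{r(h)}=\alpha_t$ and $h=z-g$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $j_r$ and $j_{r+1}$ commute, then $x_r$ is the label of another edge into $\nu_{r+1}$, so $x_r\ge x_{r+1}$. If they do not commute, the same inequality holds by Lemma \ref{lem:local}(2), provided that neither edge is a middle edge. This proves the lemma when there is no middle edge. In general it remains to show that $x_{o+1}\le g$, and to prove the assertions about $h$.

For a short neighbor $i$ of $t$, let $(y_i,z,y_i')$ be the string along the path $(i,t,i)$ of the hexagon. Put $j=j_{o+1}$. If $\alpha_j$ is long, then $x_{o+1}\le z/2$ by Lemma \ref{lem:local}(2). If $\alpha_j$ is short, then sortedness and \eqref{eq:braid} give
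$$x_{o+1}=y_j'\le\min\{y_j,z-y_j'\},$$
so again $x_{o+1}\le z/2$.

Suppose that $2y\ge z$. Then $g=\lfloor z/2\rfloor\ge x_{o+1}$. The only possible $h$ is $(z+1)/2$, with $z$ odd. It satisfies $h\le y$, so $r(h)=o-1$ and (b) holds.

Suppose that $2y<z$, so that $g=y$. By Lemma \ref{lem:local}(2), the letter $i=j_{o-1}$ is short, and $y=y_i$. If $j=i$, we have already seen that $x_{o+1}\le y$. If $j\ne i$, then $a_{ij}=0$. In the path
$$-\alpha_i\xrightarrow{t}-\alpha_i-\alpha_t\xrightarrow{j}s_j(-\alpha_i-\alpha_t),$$
the first label is at most $y$ by \eqref{eq:braid}, and the second is $x_{o+1}$ by Lemma \ref{lem:local}(1). So $x_{o+1}\le y$ by Lemma \ref{lem:local}(2).

Finally let $y<h\le z-y$, so that $r(h)\le o-2$. By \eqref{eq:braid}, the $t$-edge leaving $\nu_{o-2}=\alpha_i+\alpha_t$ has amount $1$ and label at least $z-y\ge h$. Suppose that such a $t$-edge leaves $\nu_r$, where $r(h)<r\le o-2$. Then $j_r\ne t$. Since $x_r<h$, Lemma \ref{lem:local} shows that $j_r$ commutes with $t$ and that such a $t$-edge leaves $\nu_{r-1}$. Descending to $r(h)$ gives (a) and the assertion about the letters.
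\end{proof}

\section{Explicit Construction of Irreducible Modules for Finite Type}

Fix a small chain and $v\in B(\infty)$. For each $k$, let $u$ be the highest element of the $I_{(k-1)}$-component of $v$, and choose a sorted path $\bs_k$ for $u$. The labels, and so the path, are computed from the string of $v$ for any one word $\bs_1'*\cdots*\bs_n'$ made of full paths. With the notation of Lemma \ref{lem:sorted}, define elements of the crystal $B(\varpi)$ for $I_{(k)}$ by
\begin{equation}\label{eq:slices}
b_h=\begin{cases}\kf_t\,\nu_{r(h)}&\text{if there is a middle edge and }g<h\le z-g,\\ \nu_{r(h)}&\text{otherwise.}\end{cases}
\end{equation}
For large $h$ we have $b_h=\varpi$, and $\Delta(b_h)$ is the trivial module. Omitting trivial factors, set
$$\Delta(v;k)=\cdots\boxtimes\Delta(b_2)\boxtimes\Delta(b_1),\qquad\Delta(v)=\Delta(v;1)\boxtimes\cdots\boxtimes\Delta(v;n),$$
and $\bi(v)=\bs_1*\cdots*\bs_n$. For $v\in B(\lambda)$, apply these definitions to the image of $v$ in $B(\infty)$, which has the same strings.

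In a minuscule step, $\Delta(\nu_r)$ thus occurs $x_r-x_{r+1}$ times, where $x_{l+1}=0$. For the standard chains of classical type, $\ind\Delta(v)$ is the induced module of \cite{BKOP}. In types $\mathsf E_6,\mathsf E_7,\mathsf E_8,\mathsf F_4,\mathsf G_2$, the last step uses $26,55,247,25,6$ nontrivial blocks respectively.

\medskip
\noindent\textbf{Remark.} Suppose that $\varpi$ is minuscule, or that the weight of $b$ is a positive root or zero. Then $\ep_j\le1$ on all elements above $b$ and on $b$ itself. By (K1) and induction, the words of $\Delta(b)$ are the paths from $\varpi$ to $b$ in the crystal, each with multiplicity one. The polynomial generators act by zero, and the crossings exchange commuting letters, up to nonzero scalars, and vanish otherwise. The remaining blocks are extremal, with characters given by (K3).

\begin{theorem}\label{thm:main}
Let the Cartan datum be of any finite type, let $\mathbf k$ be any field, and fix a small chain. Let $v\in B(\infty)$ or $v\in B(\lambda)$.
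\begin{enumerate}
\item The strings for $\bi(v)$ of the factors of $\Delta(v)$ add up to the string of $v$.
\item The head of $\ind\Delta(v)$ is irreducible and occurs once as a composition factor. All other composition factors have lexicographically smaller strings for $\bi(v)$.
\item The maps $\Psi:B(\infty)\to\B(\infty)$ and $\Psi^\lambda:B(\lambda)\to\B(\lambda)$ given by $v\mapsto\hd\ind\Delta(v)$ are crystal isomorphisms.
\end{enumerate}
\end{theorem}

\begin{corollary}
Up to isomorphism and grading shift, the modules $\hd\ind\Delta(v)$ with $v\in B(\infty)$, respectively $v\in B(\lambda)$, list every irreducible graded module over $R$, respectively $R^\lambda$, exactly once.
\end{corollary}

A commutation in a reduced word permutes the entries of all strings in the same way. So only the commutation class of $\bi(v)$ matters in (1). For the standard chains there are eight classes in type $\mathsf E_8$, two in type $\mathsf F_4$, and one in every other type. This gives Theorem A.

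\begin{definition}
A {\it block system} for a reduced word $\bi$ of $w_0$ is a finite set $\mathcal D$ of irreducible modules such that every irreducible $R$-module $L$ satisfies
$$L\simeq\hd(D_1\circ\cdots\circ D_m),\qquad\ba_\bi(L)=\ba_\bi(D_1)+\cdots+\ba_\bi(D_m)$$
for some $D_1,\dots,D_m\in\mathcal D$.
\end{definition}

\begin{theorem}\label{thm:range}
Over any field, some reduced word of $w_0$ admits a block system if and only if the type is neither $\mathsf E_8$ nor $\mathsf F_4$.
\end{theorem}

\begin{example}
Take type $\mathsf F_4$ with $\alpha_3,\alpha_4$ short. The last word listed in \cite{BKOP} is
$$(4,3,2,1,3,2,\mathbf3,\mathbf4,\mathbf3,2,1,3,2,3,4),$$
where the bold letters lie on the hexagon. Let $v$ have string $(2,2,2,2,2,2,\mathbf0,\mathbf2,\mathbf2,0,\dots,0)$ for this word, with all earlier entries zero. By \eqref{eq:braid}, the other side $(4,3,4)$ of the hexagon carries the string $(2,2,0)$. A sorted path passes through $\alpha_3$, with $y=z=2$ and $g=1$. Hence
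$$L(v)\simeq\hd(\Delta(\alpha_3)\circ\Delta(-\alpha_3)).$$
For the original word, the bold entries of the two blocks add up to $(1,2,1)$ rather than $(0,2,2)$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

Fix $k$. Let $\mathbf c^h=(c_1,\dots,c_{r(h)},0,\dots,0)$, with $1$ added in position $o$ in the first case of \eqref{eq:slices}.

\begin{lemma}\label{lem:strings}
The sequence $\bs_k$ exhausts $\Delta(b_h)$, with string $\mathbf c^h$. Moreover, $\sum_h\mathbf c^h$ is the string $(a_1,\dots,a_l)$ of $u$ for $\bs_k$.
\end{lemma}
\begin{proof}
The element $b_h$ is obtained from $\varpi$ by applying $\kf_{j_r}$ exactly $c^h_r$ times for $r=1,2,\dots$. So $\Delta(b_h)$ has the word $\bs_k^{\mathbf c^h}$. By (K3), the first $r(h)$ entries of its string are $c_1,\dots,c_{r(h)}$. What remains is either trivial or $L(t)$. In the second case the next letter $t$ is in position $o$, by Lemma \ref{lem:sorted}.

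The sum of the $\mathbf c^h$ has entry $x_r$ in each position $r\ne o$, and entry $2g+(z-2g)=z$ in position $o$.
\end{proof}

\begin{lemma}\label{lem:surj}
The module $\ind\Delta(v;k)$ is a quotient of $L(j_1^{a_1})\circ\cdots\circ L(j_l^{a_l})$.
\end{lemma}
\begin{proof}
Let $b_h^r$ be obtained from $\varpi$ using the first $r$ entries of $\mathbf c^h$, and let $\Pi_r=\cdots\circ\Delta(b_2^r)\circ\Delta(b_1^r)$. It suffices to show that $\Pi_r$ is a quotient of $\Pi_{r-1}\circ L(j^{a_r})$, where $j=j_r$.

The indices $h$ with $c_r^h>0$ form an interval $1\le h\le h_0$. For $h<h_0$, the element $b_h^r$ is extremal and its weight is negative on $h_j$. This is clear if $b_h^r=\nu_r$, and otherwise it follows from Lemma \ref{lem:sorted}(a). So $L(j)$ commutes with $\Delta(b_h^r)$ by \eqref{eq:commute}.

For $h=1,\dots,h_0$ in turn, move $c_r^h$ copies of $L(j)$ to the left past the factors $\Delta(b_1^r),\dots,\Delta(b_{h-1}^r)$ already obtained, and apply the surjection
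$$\Delta(b_h^{r-1})\circ L(j^{c_r^h})\twoheadrightarrow\Delta(b_h^r).$$
The composite is the required surjection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:zero}, applying the operators $e_j^{\max}$ along $\bs_k$ takes the highest element of the $I_{(k-1)}$-component of $v$ to that of its $I_{(k)}$-component. So $\ba_{\bi(v)}(v)$ is the concatenation of the strings in Lemma \ref{lem:strings}.

The factors of $\Delta(v;k)$ have $\ep_j=0$ for $j\in I_{(k-1)}$. Their strings for $\bi(v)$ therefore vanish outside $\bs_k$, and (1) follows.

By Lemmas \ref{lem:surj} and \ref{lem:head}, assertion (2) holds and the head has the same string as $L(v)$. Hence it is $L(v)$. The maps in (3) are thus the crystal isomorphisms of \cite{LV}.
\end{proof}

\section{Proof of Theorem \ref{thm:range}}

The standard chains give block systems outside types $\mathsf E_8$ and $\mathsf F_4$. We prove the converse.

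Fix a reduced word $\bi$ of $w_0$. Extend it to an infinite sequence in which each letter occurs infinitely often; this only appends zeros to the strings. Let $k$ be the letter whose first occurrence comes last, and put $\varpi=\varpi_k$.

\subsection{Extremal rays}\

A {\it run} starts at $\nu_0=\varpi$ and reads the letters $i_1,\dots,i_{T-1}$. At time $r$, put $n_r=\langle h_{i_r},\nu_{r-1}\rangle$. We either {\it fire} the letter, taking $c_r=n_r$, which is allowed only if $n_r>0$, or we take $c_r=0$. Then $\nu_r=\nu_{r-1}-c_r\alpha_{i_r}$. If $c_r=0<n_r$, the letter is {\it skipped}. We impose three conditions:
\begin{itemize}
\item a letter is never fired after it has been skipped;
\item the letter $i=i_T$ has been skipped;
\item if $p$ is the value of $n_r$ at the last skip of $i$ and $\nu=\nu_{T-1}$, then $d:=\langle h_i,\nu\rangle-p>0$.
\end{itemize}
The pairing with $h_i$ weakly increases after the first skip of $i$. So all later occurrences of $i$ before $T$ are skips, with $n_r\le p$. Also, the first occurrence of $k$ is fired, since otherwise nothing is fired and $d=0$.

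Put $\rho=(c_1,\dots,c_{T-1},d,0,\dots)$, and for $m\ge0$ put
$$X_m=\Delta(\kf_i^{md}(m\nu)),\qquad\text{where }m\nu\in B(m\varpi).$$

\begin{lemma}\label{lem:ray}
The string of $X_m$ is $m\rho$. If $m\rho$ is a sum of strings of irreducible modules $D_s$, then each $D_s$ is isomorphic to some $X_{m_s}$.
\end{lemma}
\begin{proof}
The module $\Delta(m\nu)$ has the word $i_1^{mc_1}\cdots i_{T-1}^{mc_{T-1}}$. These exponents form its string: at a skip no copy of the skipped letter remains, and at other times we use (K3).

Let $Y^r$ and $X^r$ result from applying $e_{i_r}^{\max}\cdots e_{i_1}^{\max}$ to $\Delta(m\nu)$ and $X_m$. We show by induction that
$$X^r\simeq\hd(Y^r\circ L(i^{md}))\qquad(r<T).$$
Put $j=i_r$. The restriction of $X^{r-1}$ contains $Y^{r-1}\boxtimes L(i^{md})$, so $\ep_j(X^{r-1})\ge mc_r$. Equality follows from (K1) if $j\ne i$, and from (K3) if $j=i$ is not skipped. If $j=i$ is skipped, then $Y^{r-1}$ does not involve $i$, so
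$$\delta_i(Y^{r-1})=m(p+d-n_r)\ge md,$$
and equality follows from (K2). Hence the restriction of the irreducible module $X^r$ contains $Y^r\boxtimes L(i^{md})$, which completes the induction. Since $X^{T-1}\simeq L(i^{md})$, the string of $X_m$ is $m\rho$.

Now let $m\rho=\sum_s\ba^s$, where $\ba^s=\ba_\bi(D_s)$. Each $\ba^s$ vanishes wherever $\rho$ does, and in particular before the first occurrence of $k$. Thus $\ep_j(D_s)=0$ for $j\ne k$, and $D_s$ is indexed by an element of $B(m_s\varpi)$, where $m_s=\ep_k(D_s)$ and $\sum m_s=m$.

Let $r<T$, and suppose that $a^s_{r'}=m_sc_{r'}$ for all $s$ and all $r'<r$. Then $a^s_r\le m_sc_r$, by (K3) if the letter is fired and trivially otherwise. Summing over $s$ forces equality. So $a_r^s=m_sc_r$ for all $r<T$.

Let $L$ be what remains of $D_s$ at the last skip of $i$. Then
$$\ep_i(L)=0,\qquad\ep_i^*(L)=a_T^s,\qquad\langle h_i,\wt L\rangle=m_sd-2a_T^s.$$
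By (K2), $a_T^s\le m_sd$, and summing again forces equality. Hence $\ba^s=m_s\rho$.
\end{proof}

\begin{lemma}\label{lem:powers}
If $\bi$ admits a block system, then there is $m\ge1$ such that all convolution powers of $X_m$ are irreducible.
\end{lemma}
\begin{proof}
Call $X_{m_1}\circ\cdots\circ X_{m_r}$ {\it good} if its head is $X_{m_1+\cdots+m_r}$. We use three observations.
\begin{itemize}
\item A consecutive subproduct of a good product is good. Otherwise, by Lemma \ref{lem:head}(1), the subproduct has an irreducible quotient with smaller string, and then so does the whole product.
\item Replacing a consecutive subproduct by its head preserves goodness.
\item A good palindromic product is irreducible, since it is self-dual up to a shift and its irreducible head occurs only once.
\end{itemize}

By Lemma \ref{lem:ray}, there is $m_0$ such that every $X_M$ is the head of a good product with $1\le m_s\le m_0$. Given $e\geq1$, take $M$ so large that some value $m$ occurs at least $e$ times. We obtain a good product
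$$X_m\circ X_{a_1}\circ X_m\circ\cdots\circ X_{a_{e-1}}\circ X_m,\qquad a_s\ge0.$$
Each $X_m\circ X_{a_s}\circ X_m$ is irreducible. So $X_m\circ X_{a_s}$ is irreducible, and it is isomorphic to $X_{a_s}\circ X_m$ by duality. After reordering the factors, we see that $X_m^{\circ e}$ is good, hence irreducible. Some $m\le m_0$ works for infinitely many $e$, and therefore for all $e$.
\end{proof}

\subsection{A criterion for imaginary modules}\

We recall some results on R-matrices, valid for all KLR algebras; see \cite{KaP}, \cite[\S3]{KKOP1} and \cite[\S\S1--2]{KKOP2}. An irreducible module $A$ is {\it affreal} if $A\circ A$ is irreducible and $A$ has an affinization. The modules $L(j^a)$ are affreal. So are the modules $\Delta(\nu)$ with $\nu\in W\lambda$, which are mirror images of determinantial modules. Let $A$ be affreal and $L$ irreducible.

\begin{itemize}
\item[(R1)] Up to scalars there is a unique nonzero homogeneous map $A\circ L\to L\circ A$. Its image is irreducible, and is both the head of $A\circ L$ and the socle of $L\circ A$. Its degree is denoted by $\Lambda(A,L)$. The same holds with $A$ and $L$ interchanged. We have $\Lambda(A,L)+\Lambda(L,A)\ge0$, with equality exactly when $A\circ L$ is irreducible.
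\item[(R2)] If $L$ is a composition factor of a product $L_1\circ\cdots\circ L_r$ of irreducible modules, then $\Lambda(A,L)\le\sum\Lambda(A,L_s)$ and $\Lambda(L,A)\le\sum\Lambda(L_s,A)$. Equality holds if the product is irreducible.
\item[(R3)] Put $\tL(M,N)=\frac12\big(\Lambda(M,N)+(\wt M,\wt N)\big)$. Then $\tL(L(j^a),L)=\frac a2(\alpha_j,\alpha_j)\ep_j(L)$. If $L$ is a quotient of $M\circ N$ with $M,N$ irreducible, then $\tL(A,M)\le\tL(A,L)$.
\item[(R4)] The affinization $A_z$ is free of finite rank over $\mathbf k[z]$, with $\deg z>0$ and $A_z/zA_z=A$. The map in (R1) lifts to an injective $\mathbf k[z]$-linear homomorphism $A_z\circ L\to L\circ A_z$ of the same degree.
\item[(R5)] If $M_2$ is irreducible and $K\to M_1\circ M_2$ and $M_2\circ M_3\to K'$ are nonzero, then the composite $K\circ M_3\to M_1\circ K'$ is nonzero; see also \cite[\S3]{KKKO}.
\end{itemize}

\begin{proposition}\label{prop:imag}
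Let $\lambda=m\varpi$ and $\nu\in W\lambda\setminus\{\lambda\}$. Suppose that $\langle h_i,\nu\rangle=p+d$ with $p,d>0$, and that all convolution powers of $X=\Delta(\kf_i^d\nu)$ are irreducible. Then
$$|\mu-s_i\nu|^2>pd\,|\alpha_i|^2\qquad\text{for all }\mu\preceq\nu.$$
\end{proposition}
\begin{proof}
Put $\nu'=s_i\nu$, $Y=L(i^p)$ and $Z=\Delta(\nu')\simeq\hd(X\circ Y)$. Put $\sigma=\Lambda(Z,X)$ and $\sigma'=\Lambda(Y,X)$. Both $X$ and $Z$ have $\ep_j=\langle h_j,\lambda\rangle$ for all $j$. In particular, $\hd(Y\circ X)\not\simeq Z$.

We first prove that $\sigma<\sigma'$. This is a variant of \cite[Cor.~3.18]{KKOP1}, where $X$ is assumed to be affreal. We do not know an affinization of $X$, and use the growth of dimensions instead.

\smallskip
{\it Step 1: a dimension estimate.} Let $W_e=\hd(Z\circ X^{\circ e})$, which is irreducible by (R1). For an $R(\beta)$-module $M$, put $\vol M=\dim M/(\operatorname{ht}\beta)!$. This is multiplicative under convolution.

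Let $C=\Delta(w_0\lambda)$. By \eqref{eq:commute}, each $C\circ L(j)$ is irreducible. By (R1) and (R2), so is $C\circ L$ for every irreducible $L$. Now $C$ is a quotient of $Z$ convolved on the right with modules $L(j)$. By duality, $C$ embeds in $Z'\circ Z$ for some $Z'$. By (R5), the irreducible module $C\circ X^{\circ e}$ embeds in $Z'\circ W_e$. Therefore
\begin{equation}\label{eq:vol}
\vol W_e\ge\frac{\vol C}{\vol Z'}\,(\vol X)^e.
\end{equation}

{\it Step 2: $\sigma<\sigma'$.} Normalize irreducible modules to be self-dual. In the graded Grothendieck ring, let $q$ raise degrees by one, and put
$$[M]*[N]=q^{(\wt M,\wt N)/2}[M\circ N].$$
Duality is then an anti-automorphism inverting $q$, and $*$ is commutative at $q=1$. We omit brackets, and compare classes coefficientwise in the basis of irreducible modules.

By (R1) and (R2), the head of $Z*X^{*e}$ has class $q^{-e\sigma/2}W_e$. Since $W_{e+1}$ is the head of $W_e\circ X$, we obtain the first of the inequalities
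\begin{equation}\label{eq:W}
W_e*X\ge q^{-\sigma/2}W_{e+1},\qquad X*W_e\ge q^{\sigma/2}W_{e+1},
\end{equation}
and the second is its dual.

For a nonnegative class $a$ of the same weight as $Z$, let $\phi_e(a)$ be the coefficient of $W_e$ in $q^{-e\sigma/2}X^{*e}*a$. By \eqref{eq:W}, $\phi_{e+1}(a)\ge\phi_e(a)$. By \eqref{eq:vol}, the values at $q=1$ are bounded. So $\phi_e(a)$ is eventually equal to a Laurent polynomial $\phi(a)$ in $q^{1/2}$ with nonnegative coefficients. The map $\phi$ is linear, and $\phi(Z)\ne0$.

Writing $X^{*(e+1)}*Y*X=\big(X^{*e}*(X*Y)\big)*X$ and using \eqref{eq:W}, we find
$$\phi_{e+1}(Y*X)\ge q^{-\sigma}\phi_e(X*Y).$$
In the limit the two sides agree at $q=1$. Hence
\begin{equation}\label{eq:phi}
\phi(X*Y)=q^{\sigma}\phi(Y*X).
\end{equation}

Filter $Y\circ X$ by the order of vanishing in $z$ under the map $Y_z\circ X\to X\circ Y_z$ of (R4). The layers of this Jantzen filtration give nonnegative classes $J_s$ with
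$$Y*X=\sum_{s\ge0}J_s,\qquad X*Y=\sum_{s\ge0}q^{\sigma'-s\deg z}J_s.$$
Substituting in \eqref{eq:phi} and differentiating at $q=1$ gives
$$\sum_{s\ge0}(\sigma'-\sigma-s\deg z)\,\phi(J_s)|_{q=1}=0.$$
The layer $J_0$ is the head of $Y\circ X$, which is not $Z$. So $Z$ occurs in some $J_s$ with $s>0$, and $\phi(J_s)\neq0$. It follows that $\sigma<\sigma'$.

\smallskip
{\it Step 3: the degrees.} Put $\xi=\nu-d\alpha_i$. By (R3), $\tL(Y,X)=(\lambda,\xi-\nu')$, so
$$\sigma'=(\xi-\nu',\lambda+\xi).$$
Since $\mu\preceq\nu$, some word of $X$ has an initial segment with root sum $\lambda-\mu$. Thus $X$ is a quotient of $M\circ N$, with $M,N$ irreducible and $\wt M=\mu-\lambda$. As $M$ is a quotient of a product of modules $L(j)$, (R2) and (R3) give $\tL(M,Z)\le(\lambda,\lambda-\mu)$. By (R3) and (R1),
$$\tL(Z,X)\ge\tL(Z,M)\ge(\lambda-\nu',\lambda-\mu)-\tL(M,Z)\ge(\nu',\mu-\lambda).$$
Hence $\sigma\ge2(\nu',\mu-\lambda)-(\lambda-\nu',\lambda-\xi)$, and
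$$0>\sigma-\sigma'\ge2(\mu,\nu')-|\lambda|^2-|\xi|^2=pd\,|\alpha_i|^2-|\mu-\nu'|^2.\qedhere$$
\end{proof}

\subsection{Construction of runs}\

We use Bourbaki's numbering. In $\mathsf E_8$, the nodes $1,3,4,5,6,7,8$ form a chain and $2$ is joined to $4$. In $\mathsf F_4$, the roots $\alpha_3,\alpha_4$ are short.

\begin{proposition}\label{prop:run}
In types $\mathsf E_8$ and $\mathsf F_4$, every $\bi$ has a run such that, for some $\mu\preceq\nu$,
\begin{equation}\label{eq:goal}
|\mu-s_i\nu|^2\le pd\,|\alpha_i|^2.
\end{equation}
\end{proposition}
\begin{proof}
(\textbf{Case 1}: $k\ne4$ in $\mathsf E_8$, or $k\in\{1,4\}$ in $\mathsf F_4$.) We choose a connected $J\subset I$ on which $\varpi$ restricts to a dominant root $\theta$ of the subsystem. In $\mathsf F_4$ take $J=I$. In $\mathsf E_8$ take
$$\begin{array}{c|ccccc}
k&1&2&3&5,6,7&8\\ \hline
J&\{1,\dots,7\}&\{1,\dots,6\}&\{1,\dots,5\}&\{2,\dots,k+1\}&I\\
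\text{type}&\mathsf E_7&\mathsf E_6&\mathsf D_5&\mathsf D_k&\mathsf E_8
\end{array}$$
In each case, at least two simple roots of the same length as $\theta$ have coefficient at least $2$ in $\theta$.

We never fire letters outside $J$, so the current weight has the form $\varpi-\theta+\beta$ with $\beta$ a root. If every letter of $J$ is fired whenever possible, then $\beta$ passes through exactly one simple root. Let $\alpha_i$ be one of the two simple roots above and different from this one.

Now fire the letters of $J$ whenever possible, but stop firing $i$ once its coefficient in $\beta$ has dropped to $1$. Each firing of $i$ has amount $1$, and $\beta$ remains positive. Eventually the coefficient of $\alpha_i$ is $1$ and $\langle h_j,\beta\rangle\le0$ for all $j\in J\setminus\{i\}$. Then $(\beta,\beta)\le(\beta,\alpha_i)$, so $\beta=\alpha_i$.

By its choice, $i$ was skipped before this point, necessarily with value $1$. Let $T$ be its next occurrence. We have a run with $p=d=1$. Let $\mu$ be the weight just after a firing of $i$. The corresponding root $\beta$ has $\langle h_i,\beta\rangle=-1$, so $\mu-s_i\nu=\beta+\alpha_i=s_i\beta$. Thus \eqref{eq:goal} holds.

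\smallskip
(\textbf{Case 2}: $k=4$ in $\mathsf E_8$, or $k\in\{2,3\}$ in $\mathsf F_4$.) Root the Dynkin diagram at $k$. Order $I\times\mathbb Z_{>0}$ by the relations
$$(j,r)<(j',r)<(j,r+1)\qquad\text{for $j'$ a child of $j$}.$$
Let $H$ be the lower ideal generated by $(2,4)$ in $\mathsf E_8$, by $(1,3)$ in $\mathsf F_4$ with $k=3$, and by $(4,3)$ in $\mathsf F_4$ with $k=2$. Here are linear extensions of $H$. The exponents are the amounts obtained by firing the letters in this order from $\varpi$, and the dots separate the values of $r$.
$$\begin{array}{ll}
\mathsf E_8,\ k=4:&4\,2\,3\,1\,5\,6\,7\cdot4^2\,2\,3^2\,1\,5^2\,6^2\cdot4^3\,\underline{2^2}\,3^2\,5^3\cdot4^4\,2^2,\\[2pt]
\mathsf F_4,\ k=3:&3\,4\,2\,1\cdot3^2\,4\,2^2\,\underline{1}\cdot3^3\,2^2\,1,\\[2pt]
\mathsf F_4,\ k=2:&2\,1\,3^2\,4^2\cdot2^2\,1\,3^4\,\underline{4^2}\cdot2^3\,3^4\,4^2.
\end{array}$$
All amounts are positive. Elements with equal or adjacent letters are comparable, so the amounts do not depend on the linear extension.

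For $\eta\in H$, let $\tau(\eta)$ be the first position of $\bi$ which carries the letter of $\eta$ and comes after $\tau(\eta')$ for all $\eta'<\eta$. We {\it follow} a subset of $H$ by firing exactly at the times of its elements. Call $\eta=(j,r)$ {\it early} if, when we follow $H$, the letter $j$ is skipped before $\tau(\eta)$ and, if $r>1$, after $\tau(j,r-1)$. This condition depends only on the firings of elements below $\eta$. No element $(j,1)$ is early, because for $j\ne k$ the pairing with $h_j$ is zero until the parent of $j$ is fired.

Suppose that there is an early element, and let $\eta=(i,r)$ be a minimal one. Follow $D=\{\eta'\mid\eta'<\eta\}$ and put $T=\tau(\eta)$. By minimality, each letter is skipped only after its last firing. The last firing before $T$ is that of a neighbor of $i$, and it comes after all skips of $i$. So $d>0$, and we have a run.

Write $s_i\nu=w\varpi$, where $w$ is the product of the reflections of $D\cup\{\eta\}$, and put $\mu=ws_k\varpi$. This amounts to omitting $(k,1)$, after which the other elements $(j,1)$ fix $\varpi$. The remaining elements form a shifted copy of the ideal generated by $(i,r-1)$, and that ideal lies in $D$. Hence $\mu\preceq\nu$, and $|\mu-s_i\nu|=|\alpha_k|$.

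This gives \eqref{eq:goal} unless $\alpha_k$ is long and $\alpha_i$ is short. In that case $k=2$ in $\mathsf F_4$, and $h_3,h_4$ take even values on $W\varpi$. So $pd\ge4$, and \eqref{eq:goal} holds again.

Suppose finally that no element is early. Let $i$ be the letter of the maximal element of $H$, and let $T$ be the time of that element. Follow the rest of $H$, but skip the underlined element. The only elements above it are the last two in the displayed list. The skip lowers the pairing at the neighbor of $i$, so it creates no earlier skip of that neighbor. The last firing of that neighbor is still possible, with amount $2$, $1$, $2$ in the three cases. So we have a run.

The following table gives its data. Vectors are written in the basis of simple roots, and $\mu$ is obtained from $\varpi$ by the indicated subword of the fired letters.
$$\begin{array}{c|c|c|c|c}
&(p,d)&\varpi-s_i\nu&\text{subword}&\mu-s_i\nu\\ \hline
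\mathsf E_8,\ k=4&(2,2)&(2,6,5,8,6,3,1,0)&4\,3\,5\,4\,2^2&(2,4,4,6,5,3,1,0)\\
\mathsf F_4,\ k=3&(1,1)&(3,4,6,2)&3\,2\,1\,3&(2,3,4,2)\\
\mathsf F_4,\ k=2&(2,2)&(2,6,8,6)&2\,3^2\,4^2\,2&(2,4,6,4)
\end{array}$$
The ratios $|\mu-s_i\nu|^2/|\alpha_i|^2$ are $3$, $1$ and $4$. Each is at most $pd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
Suppose that $\bi$ admits a block system in type $\mathsf E_8$ or $\mathsf F_4$, and take the run of Proposition \ref{prop:run}. By Lemma \ref{lem:powers}, all powers of some $X_m$ with $m\geq1$ are irreducible. Proposition \ref{prop:imag}, applied to $m\nu$, $m\mu$, $mp$ and $md$, gives
$$m^2|\mu-s_i\nu|^2>m^2pd\,|\alpha_i|^2.$$
This contradicts \eqref{eq:goal}.
\end{proof}

\end{document}
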